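# Testing for parameter constancy in causal time series: optimal rates for any number of changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider affine causal time series, such as AR(∞) and GARCH models, with unknown innovation law. We test constancy of the parameter against paths with at most $K$ changes, with no condition on their sizes or spacing. The signal is measured by the energy $\sum_t\|\theta_t-\bar\theta\|^2$. We prove that the minimax detectable energy has order $\log\log n$ for $K=1$ and $K\log(e+\sqrt n/K)$ for every $2\le K<n$. One test attains these rates without knowing $K$, and its level is guaranteed in finite samples without moment conditions. If only the dynamic coefficients of an autoregressive or volatility model change, the rate for $K\ge2$ becomes $K\log(1+\sqrt n/K)$. Their constancy can therefore be tested against completely arbitrary time variation, at the optimal amplitude $n^{-1/4}$.

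## 1. Introduction

A test of parameter constancy is usually run without knowing how often the parameter may have moved. For the causal models of Bardet and Wintenberger [3], Kengne [16] stated the problem with an unrestricted number of regimes. He proved consistency against one change of fixed size at a date proportional to $n$. The results on multiple changes [4] and epidemic changes [11] in this class also keep the number of regimes fixed. It has remained open which departures from constancy can be detected at all.

More is known for independent Gaussian data. The threshold $\log\log n$ for one change is in [14, 19], and the threshold for one anomalous segment is in [7]. Many weak segments or changes are studied in [17, 10]. The expression $K\log(1+\sqrt n/K)$ is the rate for detecting a $K$-sparse vector [2, 8], and that rate deteriorates beyond $K=\sqrt n$ when the noise is unknown [5, 9]. In time series, the order $n^{-1/4}$ appears in tests against stationary random coefficients [1, 6]. There the variation is generated by a stochastic model, whereas we need power against every deterministic path.

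Let $\Theta\subset\mathbb R^d$ be compact and convex, and let $(\xi_t)$ be iid with unknown law $F$. We observe

$$X_t=f_{\theta_t}(Z_t)+M_{\theta_t}(Z_t)\,\xi_t,\qquad Z_t=(X_{t-1},X_{t-2},\dots),\qquad 1\le t\le n,\tag{1}$$

with $X_t=0$ for $t\le0$. The *regimes* are the maximal intervals on which the path $(\theta_t)$ is constant. The *energy* of the path is

$$\mathcal E=\sum_{t=1}^n\|\theta_t-\bar\theta\|^2,\qquad \bar\theta=\frac1n\sum_{t=1}^n\theta_t .$$

The hypotheses are:

- $H_0$: $\theta_1=\dots=\theta_n$;
- $H_1(K,\rho)$: the path has at most $K$ changes and $\mathcal E\ge\rho$.

Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. The *critical energy* is the infimum of those $\rho$ for which some test has level $\alpha$ and power at least $1-\beta$ on $H_1(K,\rho)$, uniformly over a class $\mathcal F$ of innovation laws. We determine its order for every $K$.

| Changes allowed | $K=1$ | $2\le K\le\sqrt n$ | $\sqrt n<K<n$ |
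|---|---|---|---|
| All parameters, including the scale | $\log\log n$ | $K\log(e+\sqrt n/K)$ | $K$ |
| Dynamic coefficients only | $\log\log n$ | $K\log(e+\sqrt n/K)$ | $\sqrt n$ |

Two difficulties arise that are absent for independent data. First, the parameter affects the serial correlation of the residuals at first order, while many weak changes produce only a second-order signal. We cancel the first-order term and choose a time scale at which the signal dominates the remainder. Second, when the parameter changes at every date there is no regime to average over. We then compare residuals that follow a quiet stretch of data, where the dynamic coefficients have almost no effect, with the other residuals.

Several tools are borrowed: test inversion over a nuisance parameter [12, 13], Huber's convex location–scale criterion [15], self-weighting [18], product martingales [20], coupling of innovations [21], and the second-moment method for lower bounds (see [2]).

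Section 2 gives the assumptions, examples and statistics. Section 3 states the results and Section 4 proves them.

## 2. Assumptions and test statistics

### 2.1 Assumptions on the class of models

Let $\mathcal H$ be the space of sequences with $|x|^2=\sum_{k\ge1}k^{-5}x_k^2<\infty$, and write $m_\theta=(f_\theta,M_\theta)$. Put $\kappa=\mathbb E(1+\zeta^2)^{-1/2}$ with $\zeta\sim N(0,1)$, and define

$$\Psi(y,s)=\frac{(-y,s)}{\sqrt{y^2+s^2}}-(0,\kappa),\qquad s>0 .$$

A law is *normalized* if $\mathbb E\Psi(\xi,1)=0$. For example, $N(0,1)$ is normalized. The vector $\mathbb E\Psi(\xi-a,b)$ is the gradient of

$$H(a,b)=\mathbb E\sqrt{(\xi-a)^2+b^2}-\kappa b .$$

If $\xi$ has a density and a finite mean, $H$ is strictly convex and has a minimizer with $b>0$. Hence every such law is the law of $\mu+\sigma\xi'$ with $\xi'$ normalized. Normalization only fixes location and scale, and $\mu,\sigma$ can be included in $\theta$.

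**Assumption R.** The map $\theta\mapsto m_\theta(x)$ is twice continuously differentiable, $\inf M_\theta(x)>0$, and $\|\partial_\theta m_\theta(x)\|\le C(1+|x|)$. On each ball of $\mathcal H$, uniformly in $\theta$, the functions $m_\theta$ and $\partial_\theta m_\theta$ are Lipschitz and $\partial_\theta^2m_\theta$ is bounded.

**Assumption Id.** The map $\theta\mapsto m_\theta$ is injective, and $\partial_\theta m_\theta(\cdot)v\equiv0$ implies $v=0$.

**Assumption F.** The laws in $\mathcal F$ are normalized and have uniformly bounded second moments. They have densities $p_F$ such that $\log p_F$ is bounded and Lipschitz on each compact interval, uniformly in $F$.

**Assumption K.** There are $\omega_k=O(k^{-5})$ with $\sum_k\omega_k<1$ such that, for all $\theta\in\Theta$, $F\in\mathcal F$ and $x,y\in\mathcal H$,

$$\mathbb E\big[f_\theta(x)-f_\theta(y)+(M_\theta(x)-M_\theta(y))\xi\big]^2\le\sum_k\omega_k(x_k-y_k)^2 .$$

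By the Cauchy–Schwarz inequality, K follows from the $L^2$ Lipschitz contraction condition of [3], taken uniformly over $\Theta$ with coefficients $O(k^{-5})$.

### 2.2 Examples

Let $\theta=(\vartheta,\mu,\sigma)$ range over $\Theta_0\times[\mu_-,\mu_+]\times[\sigma_-,\sigma_+]$, and let $g_\vartheta(0)=0$. We single out two families:

$$\text{(L)}\quad X_t=g_\vartheta(Z_t)+\mu+\sigma\xi_t,\qquad\qquad\text{(S)}\quad X_t=e^{g_\vartheta(Z_t)}(\mu+\sigma\xi_t).$$

We call $\vartheta$ the *dynamic coefficients*. A path is *dynamic* if $(\mu,\sigma)$ is constant along it.

1. **AR(∞) models.** Take (L) with $g_\vartheta(x)=\sum_k\phi_k(\vartheta)x_k$. Assumptions R, Id and K hold if $\sum_k\sup|\phi_k|<1$, if $\phi_k$ and its first two derivatives are uniformly $O(k^{-5})$, and if $\vartheta\mapsto(\phi_k)$ is an injective immersion.

2. **GARCH(1,1) models.** As in [16], use the ARCH(∞) form. This is (S) with
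$$e^{2g_\vartheta(x)}=1+\vartheta_1\sum_k\vartheta_2^{k-1}x_k^2,\qquad\Theta_0\subset(0,\infty)\times(0,1).$$
In the usual notation, $\vartheta=(\alpha_1(1-\beta_1)/\alpha_0,\ \beta_1)$, and $\alpha_0/(1-\beta_1)$ sets the scale of $(\mu,\sigma)$. Assumption R follows from the Cauchy–Schwarz inequality. Assumption Id follows by evaluating at $0$ and at the first two unit sequences. By the triangle inequality, K holds if $\sum_k\sup_{\theta,F}\mathbb E(\mu+\sigma\xi)^2\vartheta_1\vartheta_2^{k-1}<1$.

### 2.3 Test statistics

Let $\chi(x)=\min\{1,(R_0+1-|x|)_+\}$ and take $\theta^{(1)},\dots,\theta^{(N)}\in\Theta$. The radius $R_0$ and these points are fixed in Lemmas 4.2 and 4.3. For $1\le t\le n$ define

$$Y_t(\theta)=c_0\,\chi(Z_t)\Big(\partial_\theta m_{\theta^{(i)}}(Z_t)^{\top}\,\Psi\big(X_t-f_\theta(Z_t),M_\theta(Z_t)\big)\Big)_{i\le N}\in\mathbb R^{d'},$$

where $d'=Nd$ and $c_0>0$ is chosen so that $\|Y_t\|\le1$. Set $Y_t=0$ for other $t$, and put $S_I=\sum_{t\in I}Y_t$. Below, $\ell\le n$ is a power of two and $\gamma$ is a constant. A value $\theta$ is *excluded* if one of the following holds.

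**(T1)** For some interval $I\subset[1,n]$, we have $\|S_I(\theta)\|^2>\gamma|I|x_I$. Here $x_{[1,n]}=1$; $x_I=\log\log n$ for the other initial or final intervals whose length is a power of two; and $x_I=\log n$ otherwise.

**(T2)** For some $\ell$,

$$Q_\ell(\theta):=\frac1\ell\sum_{s\ne t}\Big(1-\frac{|s-t|}\ell\Big)_+\langle Y_s(\theta),Y_t(\theta)\rangle>\gamma\sqrt n\,\ell^{-1/4}.$$

**(T3)** For some $\ell$, some integer $1\le j\le\ell/4$ and some signed coordinate vector $v$,

$$W_{\ell,j,v}(\theta):=\sum_{I\subset[1,n],\,|I|=\ell}\big(U_I(\theta)-1\big)>\gamma\sqrt n\,\ell e^j,\qquad U_I=\prod_{t\in I}\big(1+\sqrt{j/\ell}\,\langle v,Y_t\rangle\big).$$

The test $\psi_n$ rejects $H_0$ when every $\theta\in\Theta$ is excluded.

For (L) and (S) we add a fourth statistic. Let $V_t(\vartheta)=X_t-g_\vartheta(Z_t)$ in case (L), and $V_t(\vartheta)=\log|X_t|-g_\vartheta(Z_t)$ in case (S). If $X_t=0$ in case (S), read $e^{iuV_t}$ as $0$. Put $|x|_*^2=\sum_kk^{-5/2}x_k^2$ and $\chi_t=\chi(Z_t)$, and mark quiet pasts by

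$$q_t=\mathbf 1\Big\{t>k_0,\ \max_{k\le k_0}|X_{t-k}|\le1/k_0,\ |Z_{t-k_0}|_*\le R_1\Big\}.$$

The constants $k_0$, $R_1$ and the frequency $u$ are fixed in Section 4.4. Write $\bar q,\bar\chi$ for the sample means.

**(T4)** The value $\theta=(\vartheta,\mu,\sigma)$ is also excluded if $|R(\vartheta)|>\gamma\sqrt n$, where

$$R(\vartheta)=\bar q\sum_t\chi_te^{iuV_t(\vartheta)}-\bar\chi\sum_tq_te^{iuV_t(\vartheta)} .$$

The test based on (T1)–(T4) is denoted by $\psi_n^+$.

## 3. Asymptotic results

### 3.1 Behaviour under the null hypothesis

**Theorem 3.1.** *Assume R. There is $\gamma=\gamma(\alpha,d')$ such that, under $H_0$, the tests $\psi_n$ and $\psi_n^+$ reject with probability at most $\alpha$. This holds for every $n\ge16$, every parameter value and every normalized innovation law.*

No moment, density or stationarity condition is needed here. From now on, $\gamma$ has this value.

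### 3.2 Behaviour under the alternatives

Put $r_n(1)=s_n(1)=\log\log n$. For $2\le K<n$ put

$$r_n(K)=K\log(e+\sqrt n/K),\qquad s_n(K)=K\log(1+\sqrt n/K).$$

**Theorem 3.2.** *Assume R, Id, F and K. There are $C_*$ and $n_0$ such that, for all $n\ge n_0$, all $1\le K<n$ and all $F\in\mathcal F$, the test $\psi_n$ has power at least $1-\beta$ against every path in $H_1(K,C_*r_n(K))$.*

**Theorem 3.3.** *Under the same assumptions, in families (L) and (S), the same conclusion holds for $\psi_n^+$ against every dynamic path in $H_1(K,C_*s_n(K))$. In particular, every dynamic path with $\mathcal E\ge C_*\sqrt n$ is detected, whatever its number of changes.*

### 3.3 Lower bounds

**Theorem 3.4.** *Assume R, Id, F and K, and let $s_0\in(0,1)$. Suppose that $\mathcal F$ contains every normalized law of the form $(1+S)\zeta$, where $\zeta\sim N(0,1)$ and $S$ is independent of $\zeta$ with $|S|\le s_0$. Then there is $c>0$ such that the following hold for large $n$ and all $1\le K<n$.*

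*(a) Suppose the model contains a scale direction, that is, points $\theta(s)$, $|s|\le s_0$, with $f_{\theta(s)}=f_{\theta(0)}$ and $M_{\theta(s)}=(1+s)M_{\theta(0)}$. Then the critical energy is at least $c\,r_n(K)$.*

*(b) In family (L) or (S), suppose that $\Theta$ contains a segment $\theta(s)=(\vartheta_0+sv,0,\sigma_0)$, $0\le s\le s_0$, with $v\neq0$. In case (S), suppose also that $\sup_x|g_{\vartheta_0+sv}(x)-g_{\vartheta_0}(x)|\le Cs$. Then the critical energy for dynamic paths is at least $c\,s_n(K)$.*

The conditions on the model hold in both examples of Section 2.2, provided $\Theta$ has an interior point with $\mu=0$. For GARCH, take $v=(1,0)$.

**Corollary 3.1.** *Under the respective conditions of Theorem 3.4, and uniformly in $1\le K<n$, the critical energy has order $r_n(K)$ for general paths and $s_n(K)$ for dynamic paths. One test attains the rate for all $K$ simultaneously.*

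For instance, general paths with $\mathcal E\ge cn$ are detected as soon as $K=o(n)$, and this condition cannot be removed. For dynamic paths, no condition on $K$ is needed.

**Remark 3.1.** Theorem 3.3 cannot be extended to all models in which both the mean and the volatility have dynamic coefficients. Consider

$$X_t=\vartheta_1X_{t-1}+(1+\vartheta_2X_{t-1}^2)^{1/2}\xi_t$$

with standard Gaussian noise and an interior parameter. At $\lfloor K/2\rfloor$ even dates, use $(\vartheta_1+s\zeta_t,\vartheta_2-s^2)$ with independent standard Gaussian $\zeta_t$. The law of the data is unchanged. Take $s^2=c/\log K$ with $c$ small. As $K\to\infty$, with probability tending to one, the path stays in $\Theta$ and has energy of order $K/\log K$. That energy is therefore undetectable.

**Remark 3.2.** The results concern rates. The thresholds are conservative, and we do not study sharp constants or computation. Compared with [16], we use zero initial values and faster decay of memory, and our power results require a density. On the other hand, they require two moments instead of four.

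## 4. Proofs of the main results

The constants $c,C>0$ never depend on $n$, $K$, $F$, the path or $C_*$. "With high probability" (w.h.p.) means with probability at least $1-\beta'$, where $\beta'$ is a fixed small multiple of $\beta$ on which the constants may depend. Each proof uses a bounded number of such events. We write $\mathcal A_t=\sigma(\xi_s:s\le t)$.

### 4.1 Some preliminary results

**Lemma 4.1.**

*(i) For every path, $\sup_t\mathbb EX_t^2\le C$. Each constant parameter has a stationary causal solution with the same bound.*

*(ii) Let $X,X'$ be two such solutions. Set $d_s=\|\theta_s-\theta_s'\|$ if both obey (1) at time $s$ with the same innovation, independent of both pasts. Set $d_s=0$ if both are in their zero initial stretch, and $d_s=1$ otherwise. Then*

$$\mathbb E(X_t-X_t')^2+\mathbb E|Z_t-Z_t'|^2\le C\varepsilon_t^2,\qquad\varepsilon_t^2:=\sum_{k\ge0}(1+k)^{-5}d_{t-k}^2 .$$

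*(iii) If $A_t$ is an $L_t$-Lipschitz function of $(X_t,Z_t)$, then $\operatorname{Var}(\sum_tA_t)\le C\sum_tL_t^2$.*

**Proof.** Choose $\eta>0$ so that $\omega'=(1+\eta)\omega$ has sum $\bar\omega<1$. Assumption K gives $\mathbb EX_t^2\le\sum_k\omega_k'\mathbb EX_{t-k}^2+C$, and the moment bound follows.

Next, $y_t=\mathbb E(X_t-X_t')^2$ is bounded and satisfies $y_t\le\sum_k\omega_k'y_{t-k}+Cd_t^2$. The $j$-fold convolution of $\omega'$ at $k$ is at most

$$j\bar\omega^{j-1}\max_{i\ge k/j}\omega_i'\le Cj^6\bar\omega^{j-1}k^{-5}.$$

Iterating and summing over $j$ gives $y_t\le C\varepsilon_t^2$. The bound for $Z_t$ follows by one more convolution with $k^{-5}$. The same estimate shows that solutions started further and further in the past converge in $L^2$, which gives the stationary solution.

Finally, by (ii), resampling $\xi_s$ changes $A_t$ by at most $CL_t(1+t-s)^{-5/2}$ in $L^2$. The Efron–Stein inequality and Young's convolution inequality give (iii). ∎

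Suppose $z$ consists of $z_1,\dots,z_j$ followed by a sequence $y$. Since $(k+j)^{-5}\le j^{-5/2}k^{-5/2}$,

$$|z|\le2\max_{k\le j}|z_k|+j^{-5/4}|y|_* .\tag{2}$$

Also $\mathbb E|Z_t|_*^2\le C$ by Lemma 4.1.

**Lemma 4.2.** *There are $R_0,t_0$ such that, for every path, all $t\ge t_0$ and all $\theta,\theta'$,*

$$\mathbb E\,\chi(Z_t)\|m_\theta(Z_t)-m_{\theta'}(Z_t)\|^2\ge c\|\theta-\theta'\|^2 .$$

*The same bound holds for the stationary solutions.*

**Proof.** By Id and compactness, there are finitely many finitely supported sequences $x^i$ with

$$\max_i\|m_\theta(x^i)-m_{\theta'}(x^i)\|\ge c\|\theta-\theta'\|\qquad\text{for all }\theta,\theta'.$$

Because $\partial_\theta m$ is Lipschitz in $x$, half of this bound persists within a fixed distance $\eta\le1$ of the relevant $x^i$. Take $R_0>1+\max_i|x^i|$.

It remains to bound $\mathbb P(|Z_t-x^i|\le\eta)$ from below. For a large constant $R$, we have $\mathbb P(|Z_{t-j}|_*\le R)\ge1/2$. On this event, by F, the conditional probability that $|X_{t-k}-x^i_k|\le1/j$ for all $k\le j$ is at least some $c_j>0$. For a large fixed $j$, (2) then gives $|Z_t-x^i|\le\eta$. ∎

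Let $B(\theta',\theta,x)$ be the conditional mean of $Y_t(\theta)$ given $Z_t=x$ when $\theta_t=\theta'$. Let $\Phi(\theta',\theta)$ be its mean under the stationary solution with parameter $\theta'$.

**Lemma 4.3.** *The variable $Y_t$ is a Lipschitz function of $(\theta,X_t,Z_t)$, and $B(\theta,\theta,x)=0$. The first derivatives of $B$ in $(\theta',\theta)$ are bounded and Lipschitz in $x$, and the second derivatives are bounded. If the points $\theta^{(i)}$ form a fine enough net of $\Theta$, then*

$$\|\Phi(\theta',\theta)\|\ge c\|\theta'-\theta\| .$$

**Proof.** Since $\Psi$ is homogeneous of degree zero, the conditional mean of the factor $\Psi$ in $Y_t$ is $\nabla H(a,b)$, where

$$(a,b-1)=\frac{m_\theta(x)-m_{\theta'}(x)}{M_{\theta'}(x)} .$$

Normalization gives $\nabla H(0,1)=0$. On the support of $\chi$, the pair $(a,b)$ stays in a compact subset of $\mathbb R\times(0,\infty)$, where the derivatives of $H$ are bounded uniformly in $F$. Together with R, this gives the regularity statements.

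The Hessian of $H$ is $\mathbb E[ww^\top\|w\|^{-3}]$ with $w=(b,\xi-a)$. By F, it is uniformly positive definite on compact sets. Hence, on the support of $\chi$,

$$\langle m_\theta-m_{\theta'},\nabla H(a,b)\rangle\ge c\|m_\theta-m_{\theta'}\|^2,\qquad\|\nabla H(a,b)\|\le C\|\theta-\theta'\| .$$

Let the net have mesh $\eta$. Integrating $\partial_\theta m$ along the segment from $\theta'$ to $\theta$ gives probability weights $w_i$, independent of $x$, such that on this support

$$m_\theta-m_{\theta'}=\sum_iw_i\,\partial_\theta m_{\theta^{(i)}}(\theta-\theta')+O(\eta\|\theta-\theta'\|).$$

The vector $\lambda=(w_i(\theta-\theta'))_i$ has norm at most $\|\theta-\theta'\|$. By Lemma 4.2,

$$\langle\lambda,\Phi(\theta',\theta)\rangle\ge c_0(c-C\eta)\|\theta-\theta'\|^2,$$

where $c$ and $C$ do not depend on the net. Take $\eta$ small. ∎

In particular, both $B(\theta',\theta,\cdot)$ and its Lipschitz constant are at most $C\|\theta'-\theta\|$. Let $I$ lie in a regime with parameter $\theta'$, and couple the process with the stationary solution for $\theta'$. At the $j$-th date of the regime, $\varepsilon_t\le Cj^{-2}$. Therefore

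$$\big\|\mathbb ES_I(\theta)-|I|\,\Phi(\theta',\theta)\big\|\le C\|\theta'-\theta\| .\tag{3}$$

We also use a standard chaining bound. Consider a martingale of length $L$ whose increments are bounded and uniformly Lipschitz in $\theta$. By Azuma's inequality and Dudley's entropy bound, its supremum over $\Theta$ has expectation at most $C\sqrt L$.

**Lemma 4.4.** *There is $\delta>0$ with the following property. Let $I$ have length $L$, let $\theta^\circ$ be the average of the path on $I$, and suppose that $\mathcal E_I:=\sum_{t\in I}\|\theta_t-\theta^\circ\|^2\le\delta L$. Then w.h.p., for all $\theta$,*

$$\|S_I(\theta)\|\ge cL\|\theta-\theta^\circ\|-C(\mathcal E_I+\sqrt L).$$

**Proof.** We may assume that $L$ is large. By the chaining bound, it suffices to consider $\sum_IB(\theta_t,\theta,Z_t)$.

Let $\tilde Z_t$ be the stationary solution for $\theta^\circ$ driven by the same innovations. Put $\Delta_t=\theta_t-\theta^\circ$ and $D(x)=\partial_1B(\theta^\circ,\theta^\circ,x)$. Lemma 4.3 gives

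$$B(\theta_t,\theta,Z_t)=B(\theta^\circ,\theta,\tilde Z_t)+D(\tilde Z_t)\Delta_t+O\Big((\|\Delta_t\|+\|\theta-\theta^\circ\|)(\|\Delta_t\|+|Z_t-\tilde Z_t|)\Big).$$

By Lemma 4.1, $\sum_I\mathbb E|Z_t-\tilde Z_t|^2\le C(\mathcal E_I+1)$. So w.h.p. the remainders sum to at most

$$C(\mathcal E_I+1)+C\|\theta-\theta^\circ\|\sqrt{L(\mathcal E_I+1)}.$$

Since $\sum_I\Delta_t=0$, the sum $\sum_ID(\tilde Z_t)\Delta_t$ is centred. Its variance is at most $C\mathcal E_I$.

Finally, Lemma 4.1(iii) and a finite net give a law of large numbers for $\partial_2B(\theta^\circ,\theta,\tilde Z_t)$, uniform in $\theta$. Integrating it from $\theta^\circ$ to $\theta$, we get w.h.p.

$$\sum_IB(\theta^\circ,\theta,\tilde Z_t)=L\,\Phi(\theta^\circ,\theta)+o(L)\|\theta-\theta^\circ\|$$

uniformly in $\theta$. Apply Lemma 4.3 and take $\delta$ small. ∎

For a given $\theta$, put $d_t=\|\theta_t-\theta\|$ and $\mathcal E_\theta=\sum_{t=1}^nd_t^2=\mathcal E+n\|\theta-\bar\theta\|^2$. Let $G_\theta(\ell)$ be the part of this sum that comes from regimes of length at least $2\ell$, and write $G=G_{\bar\theta}$.

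At $\theta=\bar\theta$ we use the notation of the last proof with $I=[1,n]$. Tildes refer to the stationary solution for $\bar\theta$, and $b_t=B(\theta_t,\bar\theta,Z_t)$. With $\varepsilon_t$ as in Lemma 4.1,

$$\begin{gathered}\|b_t-D(\tilde Z_t)\Delta_t\|_2\le Cd_t\varepsilon_t,\qquad\|Y_t-\tilde Y_t\|_2\le C\varepsilon_t,\\ d_t\le\varepsilon_t,\qquad\sum_{t=1}^n\varepsilon_t^2\le C(\mathcal E+1).\end{gathered}\tag{4}$$

**Lemma 4.5.** *For all $\ell$ larger than a constant, and all $\theta$,*

$$\operatorname{Var}Q_\ell(\theta)\le C(n/\ell+\mathcal E_\theta),\qquad\mathbb EQ_\ell(\theta)\ge cG_\theta(\ell)-Cn/\ell .\tag{5}$$

*At $\theta=\bar\theta$ we also have*

$$\mathbb EQ_\ell(\bar\theta)\ge cG(\ell)-C\Lambda_\ell-C,\qquad\Lambda_\ell:=\sum_{t=1}^n\min\big(d_t^2,\,d_t^{3/2}/\ell\big).\tag{6}$$

**Proof.** *Variance.* Let $T_t=\sum_{k\ne0}(1-|k|/\ell)_+Y_{t+k}$. Separating its martingale part and using Burkholder's inequality gives

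$$\|T_t\|_4^2\le C\ell\Big(1+\sum_{1\le s\le n,\ |s-t|<\ell}d_s^2\Big).$$

Let a star denote the version in which $\xi_s$ is resampled. Then $Q_\ell-Q_\ell^*=\ell^{-1}\sum_t\langle Y_t-Y_t^*,T_t+T_t^*\rangle$. As $Y_t$ is bounded, Lemma 4.1 gives $\|Y_t-Y_t^*\|_4\le C(1+t-s)^{-5/4}$ for $t\ge s$. The Efron–Stein and Young inequalities bound the variance by $C\ell^{-2}\sum_t\|T_t\|_4^2\le C(n/\ell+\mathcal E_\theta)$.

*Mean.* Summing over all integer intervals of length $\ell$, we have

$$Q_\ell=\ell^{-2}\sum_{|I|=\ell}\|S_I\|^2-\ell^{-1}\sum_t\|Y_t\|^2.\tag{7}$$

Consequently, with $c_{t,k}=\operatorname{tr}\operatorname{Cov}(Y_t,Y_{t-k})$,

$$\mathbb EQ_\ell=\ell^{-2}\sum_{|I|=\ell}\|\mathbb ES_I\|^2-\ell^{-1}\sum_t\|\mathbb EY_t\|^2+\frac2\ell\sum_{k=1}^{\ell-1}\Big(1-\frac k\ell\Big)\sum_{t>k}c_{t,k}.$$

By (3) and Lemma 4.3, the first term is at least $cG_\theta(\ell)$. The term subtracted from it is at most $C\sum_td_t^2/\ell$. In $c_{t,k}$ we may replace $Y_t$ by its conditional mean. Resampling all innovations up to time $t-k$ then gives $|c_{t,k}|\le Cd_tk^{-2}$. This proves (5).

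Now take $\theta=\bar\theta$, and note that $\sum_td_t^2/\ell\le C\Lambda_\ell$. By stationarity,

$$\operatorname{tr}\operatorname{Cov}(D(\tilde Z_t)\Delta_t,\tilde Y_{t-k})=\langle\Gamma_k,\Delta_t\rangle$$

for vectors $\Gamma_k$ that do not depend on $t$ and satisfy $\|\Gamma_k\|\le Ck^{-2}$. Since $\sum_t\Delta_t=0$, we have $\sum_{t>k}\langle\Gamma_k,\Delta_t\rangle=O(1/k)$. These first-order terms therefore contribute $O(1)$ to the mean.

For the remainder, put $h_k(x)=x^2/(1+k^2x)$. By (4),

$$|c_{t,k}-\langle\Gamma_k,\Delta_t\rangle|\le Cd_t\min(k^{-2},\varepsilon_t+\varepsilon_{t-k})\le C\big(h_k(\varepsilon_t)+h_k(\varepsilon_{t-k})\big).$$

The function $h_k$ is increasing and convex, and $h_k(\lambda x)\le\lambda^2h_k(x)$ for $\lambda\ge1$. Moreover,

$$\varepsilon_t\le\sum_{j<t}(1+j)^{-5/2}d_{t-j}+Ct^{-2}.$$

Jensen's inequality thus gives $\sum_th_k(\varepsilon_t)\le C\sum_th_k(d_t)+C$. Finally, $\sum_{k<\ell}h_k(x)\le\min(\ell x^2,Cx^{3/2})$, and (6) follows. ∎

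### 4.2 Proof of Theorem 3.1

It suffices to bound the probability that the true parameter is excluded. At that value, $(Y_t)$ is a martingale difference sequence bounded by one.

For (T1), Azuma's inequality gives probability at most $2d'\exp(-\gamma x_I/(2d'))$ for each interval. There is one interval with $x_I=1$. There are at most $2(\log_2n+1)$ with $x_I=\log\log n$, and at most $n^2$ others.

For (T2), $Q_\ell$ is centred and $\mathbb EQ_\ell^2\le4n/\ell$. The probability is therefore at most $4\gamma^{-2}\ell^{-1/2}$ for each $\ell$.

For (T3), we have $\mathbb EU_I=1$ and $\mathbb EU_I^2\le e^j$, and disjoint intervals give uncorrelated terms. Hence $\mathbb EW_{\ell,j,v}^2\le2n\ell e^j$, and the probability is at most $2\gamma^{-2}\ell^{-1}e^{-j}$.

For (T4), the variables $e^{iuV_t}$ are iid. Subtracting their mean does not change $R$, because $\bar q\sum\chi_t=\bar\chi\sum q_t$. Both sums in $R$ then become martingales, so $\mathbb E|R|^2\le4n$.

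The total of these bounds tends to zero as $\gamma\to\infty$, uniformly in $n\ge16$. ∎

### 4.3 Proof of Theorem 3.2

**Step 1: one strong regime.** Let $I'$ be a longest regime, with parameter $\theta'$. Since $\mathcal E_{\theta'}\ge\mathcal E$, some other regime $I''$, with parameter $\theta''$, satisfies $|I''|\,\|\theta''-\theta'\|^2\ge\mathcal E/K$. For every $\theta$, one of $|I'|\,\|\theta-\theta'\|^2$ and $|I''|\,\|\theta-\theta''\|^2$ is then at least $\mathcal E/(4K)$.

Apply Lemma 4.4 to these two intervals. It shows that w.h.p. (T1) excludes every $\theta$ if $\mathcal E\ge C_1K\log n$, for a constant $C_1$. When $K=1$, use instead the longest initial and final intervals of dyadic length inside the two regimes. Then $\mathcal E\ge C_1\log\log n$ suffices.

With $C_*\ge20C_1$, this settles all $K\le n^{9/20}$. Put $\nu=e+\sqrt n/K$. From now on we may assume

$$K>n^{9/20},\qquad C_*K\log\nu\le\mathcal E<C_1K\log n .$$

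In particular, $K\le\mathcal E$ and $\sqrt n\le\nu\mathcal E$.

Let $\ell_0$ be the smallest power of two that is at least $\ell_*\nu^8$. The constant $\ell_*$ is chosen in Step 3. We then decrease the constant $\delta$ of Lemma 4.4 so that $2\ell_*(e+1)^8\le1/\delta$. The constants $C_*$ and $n_0$ are chosen last.

**Step 2: energy of order $n$.** Suppose $\mathcal E>\delta n$. Since $\Theta$ is bounded, $K\le Cn/C_*$. For every $\theta$ we have $G_\theta(\ell)\ge\mathcal E-CK\ell$. Take $\ell$ to be a large constant and then $C_*$ large. By (5), $\mathbb EQ_\ell(\theta)\ge cn$ and $\operatorname{Var}Q_\ell(\theta)\le Cn$ for all $\theta$. The function $Q_\ell$ is $Cn$-Lipschitz in $\theta$. Chebyshev's inequality on a fixed finite net shows that w.h.p. (T2) excludes every $\theta$.

In the remaining steps, $\mathcal E\le\delta n$. By Lemma 4.4 with $I=[1,n]$, w.h.p. (T1) excludes every $\theta$ outside the ball

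$$\|\theta-\bar\theta\|\le\varrho:=C(\mathcal E+\sqrt n)/n .\tag{8}$$

We also have $\ell_0\le n/\mathcal E$. If $K\ge\sqrt n$, this follows from the choice of $\delta$. If $K<\sqrt n$, it follows for large $n$ from $\ell_0\le Cn^{2/5}$ and $\mathcal E<C_1\sqrt n\log n$.

**Step 3: substantial energy in long regimes.** Suppose that some power of two $\ell\in[\ell_0,n/\mathcal E]$ satisfies $G(\ell)\ge\ell^{-1/8}\mathcal E$. Take the largest such $\ell$, and put $\mathcal G=\ell^{-1/8}\mathcal E$. We claim that

$$\Lambda_\ell\le C\ell^{-1/4}\mathcal E .\tag{9}$$

If $\ell^2/2>n/\mathcal E$, Hölder's inequality gives $\Lambda_\ell\le n^{1/4}\mathcal E^{3/4}/\ell\le\ell^{-1/2}\mathcal E$.

Otherwise, by maximality of $\ell$, regimes of length at least $\ell^2$ contribute at most $G(\ell^2/2)\le2\ell^{-1/4}\mathcal E$. A regime of length $L<\ell^2$ on which $d_t=x$ contributes at most

$$Lx^{3/2}/\ell=(Lx^2)^{3/4}L^{1/4}/\ell\le(Lx^2+1)\ell^{-1/2}.$$

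These contributions sum to at most $(\mathcal E+K+1)\ell^{-1/2}$, which proves (9).

We have $\mathcal G\ge n^{13/40}$ and $\nu\le(\ell/\ell_*)^{1/8}$. For large $\ell_*$ and $n$, Lemma 4.5 and (9) give

$$\mathbb EQ_\ell(\bar\theta)\ge c\,\mathcal G,\qquad\operatorname{Var}Q_\ell(\bar\theta)\le C(\ell^{-1/2}+n^{-1/5})\mathcal G^2 .$$

Hence $Q_\ell(\bar\theta)\ge c\,\mathcal G$ w.h.p.

We now extend this to the ball (8). The square root of the first term in (7) is $C\sqrt n$-Lipschitz in $\theta$. The term subtracted from it is at most $n/\ell$ and is $Cn/\ell$-Lipschitz. So, on the ball,

$$Q_\ell(\theta)\ge\tfrac12Q_\ell(\bar\theta)-Cn\varrho^2-Cn\varrho/\sqrt\ell .$$

Because $\ell\le n/\mathcal E$, we have $n\varrho^2\le C(\mathcal E/\ell+1)$. Also,

$$n\varrho/\sqrt\ell\le C\ell^{-1/4}\mathcal G,\qquad\gamma\sqrt n\,\ell^{-1/4}\le\gamma\ell_*^{-1/8}\mathcal G .$$

For large $\ell_*$, (T2) therefore excludes the whole ball.

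**Step 4: energy in short regimes.** In the remaining case, $G(\ell_0)<\ell_0^{-1/8}\mathcal E\le\mathcal E/4$.

Call a regime *strong* if its length is less than $2\ell_0$ and it contributes at least $(C_*/8)\log\nu$ to $\mathcal E$. The regimes with a smaller contribution carry at most $\mathcal E/4$ in total. So strong regimes carry at least $\mathcal E/2$. Each carries at most $C\ell_0$, so there are at least $c\mathcal E/\ell_0$ of them.

If $K\ge\sqrt n$, then $\ell_0$ is bounded, and no strong regime exists when $C_*$ is large. Hence $K<\sqrt n$, and so $\ell_0\varrho\to0$. Since $\nu\ge e$, constants and fixed powers of $\ell_0$ are bounded by $\nu^C$, with $C$ independent of $C_*$.

*The gain.* Put $j=\lceil\log\nu\rceil$. In a strong regime of length $L$ with $d_t=x$, choose an interval $I$ of dyadic length $\ell\in(L/2,L]$. For large $C_*$, we have $j\le\ell/4$.

By (3), some signed coordinate vector $v$ satisfies $\mathbb E\langle v,S_I(\bar\theta)\rangle\ge c\ell x$. The variance is at most $C\ell$, and $\ell x^2\ge(C_*/16)\log\nu$. Use Chebyshev's inequality and the bound $\log(1+y)\ge y-y^2$ for $|y|\le1/2$. With probability at least $1-C/C_*$,

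$$\log U_I(\bar\theta)\ge c\sqrt{j\ell x^2}-j\ge(c\sqrt{C_*}-2)\log\nu .\tag{10}$$

At least $\nu^{-C}\mathcal E$ of these intervals share the same pair $(\ell,v)$. Fix that pair. By Markov's inequality, w.h.p. at least half of these intervals satisfy (10).

*The other intervals.* We work at $\bar\theta$ and put $\lambda=\sqrt{j/\ell}$. Call an interval $I\subset[1,n]$ of length $\ell$ *light* if $\sum_Id_t\le1$, and *heavy* otherwise. The intervals just selected are heavy. By the Cauchy–Schwarz inequality,

$$\sum_{I\text{ heavy}}\Big(1+\sum_{t\in I}d_t\Big)\le2\ell^2\mathcal E.\tag{11}$$

Each heavy interval contributes at least $-1$ to $W_{\ell,j,v}$. We show that, w.h.p.,

$$\Big|\sum_{I\text{ light}}(U_I-1)\Big|\le\nu^C\mathcal E .\tag{12}$$

Let $U_{I,t}$ be the product of the factors of $U_I$ before time $t$. Then

$$U_I-1=\lambda\sum_{t\in I}U_{I,t}\langle v,Y_t\rangle .$$

The conditional fourth moment of the factor at time $s$ is at most $\exp(Cd_s+Cj/\ell)$. Hence $\|U_{I,t}\|_4\le\nu^C$ for light $I$. The same bound holds for the stationary version $\tilde U_{I,t}$ on every interval of length $\ell$.

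Write $Y_t=(Y_t-b_t)+b_t$. The terms $Y_t-b_t$, summed over light intervals, form a martingale with variance at most $\nu^Cn$.

In the remaining terms, replace $U_{I,t}b_t$ by $\tilde U_{I,t}D(\tilde Z_t)\Delta_t$. We have

$$|U_{I,t}-\tilde U_{I,t}|\le C(U_{I,t}+\tilde U_{I,t})\sum_{s\in I}\|Y_s-\tilde Y_s\|.\tag{13}$$

By (4), the total cost of this replacement in $L^1$ is at most

$$\nu^C\sum_I\Big(\sum_{t\in I}d_t\Big)\Big(\sum_{s\in I}\varepsilon_s\Big)\le\nu^C\mathcal E .$$

Next add the corresponding stationary terms for heavy intervals, and for intervals that cross an endpoint of $[1,n]$. Since $\mathbb E\tilde U_{I,t}=1$, (11) shows that this costs at most $\nu^C\mathcal E$ in $L^1$. We arrive at

$$\sum_{t=1}^n\langle\Xi_t,\Delta_t\rangle,\qquad\Xi_t=\lambda\sum_{I\ni t,\ |I|=\ell}\tilde U_{I,t}\,D(\tilde Z_t)^\top v .$$

The sequence $(\Xi_t)$ is stationary and $\sum_t\Delta_t=0$, so this sum is centred. By the analogue of (13) and Hölder's inequality, resampling $\xi_s$ changes $\Xi_t$ by at most $\nu^C(1+t-s)^{-5/4}$ in $L^2$. The Efron–Stein inequality bounds the variance of the sum by $\nu^C\mathcal E$. Since $\sqrt n\le\nu\mathcal E$, (12) follows.

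*Conclusion.* By (10)–(12), w.h.p.

$$W_{\ell,j,v}(\bar\theta)\ge\big(\nu^{c\sqrt{C_*}-C}-\nu^C\big)\mathcal E .$$

On the ball (8), $U_I(\theta)\ge(1-C\ell\varrho)U_I(\bar\theta)$. Therefore

$$W_{\ell,j,v}(\theta)\ge\tfrac12W_{\ell,j,v}(\bar\theta)-C\ell\varrho n .$$

Both $\ell\varrho n$ and the threshold $\gamma\sqrt n\,\ell e^j$ are at most $\nu^C\mathcal E$. For large $C_*$, (T3) excludes the whole ball. ∎

### 4.4 Proof of Theorem 3.3

For $K\le\sqrt n$ we have $r_n(K)\le Cs_n(K)$, so Theorem 3.2 applies. For $K>\sqrt n$ we have $s_n(K)\ge\sqrt n\log2$. It therefore suffices to show that w.h.p. (T4) excludes every $\vartheta$ when the path is dynamic and $\mathcal E\ge C_*\sqrt n$.

Write

$$V_t(\vartheta)=v_t+a_t(\vartheta),\qquad a_t(\vartheta)=g_{\vartheta_t}(Z_t)-g_\vartheta(Z_t),$$

where $v_t$ is $\mu+\sigma\xi_t$ in case (L) and $\log|\mu+\sigma\xi_t|$ in case (S). By F, the laws of $v_t$ form a tight family. Fix $u>0$ so small that $|\mathbb Ee^{iuv_t}|\ge1/2$ throughout this family, and $u|a_t|\le1$ whenever $\chi_t>0$.

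Replace each $e^{iuV_t}$ in $R$ by its conditional mean $e^{iua_t}\mathbb Ee^{iuv_t}$. By the chaining bound, w.h.p. this costs at most $C\sqrt n$, uniformly in $\vartheta$. Divide by $\mathbb Ee^{iuv_t}$, take the real part, and use $\bar q\sum\chi_t=\bar\chi\sum q_t$. We obtain

$$2|R(\vartheta)|\ge\bar q\sum_t\chi_t(1-\cos ua_t)-\sum_tq_t(1-\cos ua_t)-C\sqrt n .\tag{14}$$

**The first sum.** Put

$$A(\vartheta)=\sum_t\chi_ta_t(\vartheta)^2,\qquad\mathcal E_\vartheta=\mathcal E+n\|\vartheta-\bar\vartheta\|^2 .$$

Lemmas 4.2 and 4.1(iii) give $\mathbb EA(\vartheta)\ge c\mathcal E_\vartheta-C$ and $\operatorname{Var}A(\vartheta)\le C\mathcal E_\vartheta$. Moreover, $\sqrt A$ is $C\sqrt n$-Lipschitz.

For $k\ge0$, the shell $\{4^k\mathcal E\le\mathcal E_\vartheta<4^{k+1}\mathcal E\}$ has a net of mesh $c'2^k\sqrt{\mathcal E/n}$ whose cardinality is bounded independently of $k$. Take $c'$ small. By Chebyshev's inequality, $A\ge c\mathcal E_\vartheta$ on the whole shell, except with probability $C/(4^k\mathcal E)$. Summing over $k$ gives, w.h.p.,

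$$\sum_t\chi_t(1-\cos ua_t)\ge c\,\mathcal E_\vartheta\qquad\text{for all }\vartheta.\tag{15}$$

**The probability of a quiet past.** Choose $R_1$ so large that w.h.p. $|Z_t|_*\le R_1$ for at least $3n/4$ dates. This is possible by Markov's inequality. Put

$$\pi_0=\Big(\frac{2p_F(-\mu/\sigma)}{\sigma k_0}\Big)^{k_0}.$$

We claim that, for $t>k_0$ and on $\{|Z_{t-k_0}|_*\le R_1\}$,

$$c\,\pi_0\le\mathbb E[q_t\mid\mathcal A_{t-k_0-1}]\le C\pi_0,\tag{16}$$

with $c$ and $C$ independent of $k_0$ and of the path.

To see this, write the conditional probability as an integral over $[-1/k_0,1/k_0]^{k_0}$ of a product of transition densities. By (2), the past at step $i=0,\dots,k_0-1$ has norm at most $2/k_0+R_1(i\vee1)^{-5/4}$. Along a dynamic path, $m_{\theta_s}(0)=(\mu,\sigma)$ for every $s$. By R and F, the logarithm of the $i$-th density therefore differs from $\log(p_F(-\mu/\sigma)/\sigma)$ by at most $C(1/k_0+(i\vee1)^{-5/4})$. The sum of these errors is bounded independently of $k_0$, which proves (16).

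The variables $q_t-\mathbb E[q_t\mid\mathcal A_{t-k_0-1}]$ are orthogonal at lags greater than $k_0$. So for fixed $k_0$ and large $n$, (16) gives $\bar q\ge c\pi_0$ w.h.p. The upper bound in (16) and Markov's inequality then give, w.h.p.,

$$\sum_tq_t\|\vartheta_t-\bar\vartheta\|^2\le C\pi_0\mathcal E\le C\bar q\,\mathcal E .$$

**The second sum.** If $q_t=1$, then $|Z_t|\le C/k_0$ by (2). Since $g_\vartheta(0)=0$ for all $\vartheta$, Assumption R gives $|a_t(\vartheta)|\le C\|\vartheta_t-\vartheta\|/k_0$. Hence

$$\sum_tq_t(1-\cos ua_t)\le Ck_0^{-2}\,\bar q\,\mathcal E_\vartheta\qquad\text{for all }\vartheta,\tag{17}$$

where $C$ is independent of $k_0$.

Fix $k_0$ large. Then (14), (15) and (17) yield $|R(\vartheta)|\ge c\pi_0\mathcal E-C\sqrt n$ for all $\vartheta$. By F, $\pi_0$ is now bounded below by a constant. Taking $C_*$ large completes the proof. ∎

### 4.5 Proof of Theorem 3.4

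In both parts, $\|\theta(s)-\theta(0)\|\ge c|s|$. Take $F=N(0,1)$, and let $\mathbb P_0$ correspond to the constant parameter $\theta(0)$. For $\mathbf s\in[0,s_1]^n$, let $L_{\mathbf s}$ be the likelihood ratio of the path $(\theta(s_t))$ with respect to $\mathbb P_0$. We first show that, for a small constant $s_1$,

$$\mathbb E_0L_{\mathbf s}L_{\mathbf s'}\le\exp\Big(C\sum_ts_ts_t'\Big).\tag{18}$$

In part (a), and in case (S) of part (b), the two paths multiply the conditional standard deviation by $b=1+O(s_t)$ and $b'=1+O(s_t')$. The conditional cross moment is $(1-(b^2-1)(b'^2-1))^{-1/2}$. Successive conditioning gives (18).

In case (L), the standardized shifts satisfy $|a_t|\le Cs_t(1+|Z_t|)$, and likewise for $a_t'$. Completing the square gives

$$\mathbb E_0L_{\mathbf s}L_{\mathbf s'}=\mathbb E^*\exp\Big(\sum_ta_ta_t'\Big),$$

where under $\mathbb P^*$ we have $X_t=g_{\vartheta_0}(Z_t)+\sigma_0(a_t+a_t'+\xi_t)$ with standard Gaussian $\xi_t$. For small $s_1$, this recursion is still contracting. Iterating it gives, pathwise,

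$$1+|Z_t|^2\le\sum_{k\ge1}c_k(1+\xi_{t-k}^2),\qquad\sum_kc_k\le C .$$

Thus $\sum_ta_ta_t'\le\sum_tw_t(1+\xi_t^2)$ for deterministic weights with $\sum_tw_t\le C\sum_ts_ts_t'$ and $\max_tw_t\le1/4$. This proves (18).

Let $\bar L$ be an average of likelihood ratios of alternatives. If $\mathbb E_0\bar L^2\le1+(1-\alpha-\beta)^2$, then no test of level $\alpha$ has power $1-\beta$ against all of them.

**The case $K=1$.** Let $\ell_i=\lceil\log n\rceil^i$ for $1\le i\le J$, where $J$ is maximal subject to $\ell_J\le n/2$. Alternative $i$ has $s_t^2=\eta\log\log n/\ell_i$ for $t\le\ell_i$, and $s_t=0$ afterwards. Its energy is at least $c\eta\log\log n$. For two different alternatives, $\sum_ts_ts_t'=o(1)$. For the uniform average, (18) gives

$$\mathbb E_0\bar L^2\le J^{-1}(\log n)^{C\eta}+1+o(1).$$

Since $J\asymp\log n/\log\log n$, this tends to one when $\eta$ is small.

**The case $2\le K\le\sqrt n$.** Put $k=\lfloor K/2\rfloor$, $y=\sqrt n/k\ge2$ and $\ell=\lfloor y\rfloor$. Form $k$ disjoint groups, each made of $\lfloor\sqrt n\rfloor$ disjoint blocks of length $\ell$. Choose one block uniformly and independently in each group. Set $s_t^2=\eta\log y/\ell$ on the chosen blocks, and $s_t=0$ elsewhere.

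Each such path has at most $K$ changes and energy at least $c\eta k\log y\ge c\eta s_n(K)$. By (18),

$$\mathbb E_0\bar L^2\le\Big(1+\frac{y^{C\eta}-1}{\lfloor\sqrt n\rfloor}\Big)^k\le\exp\Big(\frac{2(y^{C\eta}-1)}y\Big).$$

The right side tends to one as $\eta\to0$, uniformly in $y\ge2$.

The critical energy is nondecreasing in $K$, and $s_n(K)\le\sqrt n$. So the lower bound $c\,s_n(K)$ holds for every $K$. This proves (b), and it proves (a) for $K\le\sqrt n$.

**Part (a) for $K>\sqrt n$.** The function $s\mapsto\mathbb E(1+(1+s)^2\zeta^2)^{-1/2}$ is strictly decreasing and equals $\kappa$ at $0$. Hence there is a random variable $S'\in\{-s_0,s_0\}$, independent of $\zeta$, such that $(1+S')\zeta$ is normalized.

Let $S_t$ be iid, distributed as $S'$ with probability $K/(4n)$ and equal to zero otherwise. Use the path $\theta_t=\theta(S_t)$ with Gaussian innovations. Averaged over the $S_t$, the data have exactly the null law with parameter $\theta(0)$ and innovations $(1+S_t)\xi_t$. The law of these innovations belongs to $\mathcal F$. So the average power of any test of level $\alpha$ is at most $\alpha$.

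With probability tending to one, between $K/8$ and $K/2$ of the $S_t$ are nonzero. The path then has at most $K$ changes and energy at least $cK$. Since $r_n(K)\le K\log(e+1)$ in this range, (a) follows. ∎
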